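# COMPARING HEEGAARD SPLITTINGS ACROSS DOUBLE COVERS AND CANONICAL TORI

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $M$ be a closed orientable irreducible non-Haken 3-manifold. If some double cover of $M$, branched or not, has a Heegaard splitting of genus $g \geq 1$, then $M$ has Heegaard genus at most $g+1$. The bound is sharp, and for these covers it is the inequality conjectured by Shalen. It follows from an inequality $\omega(M) \leq \omega(M')+1$ which holds for every double cover $M' \to M$, Haken or not. Here $\omega$ is a variant of the Scharlemann-Thompson width. The same invariant is determined to within one by the non-Seifert pieces of the JSJ decomposition. For example, if a closed orientable irreducible 3-manifold has a regular $2^n$-fold cover of genus $g \geq 1$, then each of its small JSJ pieces has genus at most $g+n+1$.

## 1. INTRODUCTION

A Heegaard splitting can always be lifted to a finite cover, and splittings of the pieces of a 3-manifold can be assembled into a splitting of the whole. In both cases the return trip is the hard one. A splitting surface in a cover projects to a singular surface, and a splitting surface of the whole may be cut to ribbons by the surfaces that separate the pieces.

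For the canonical tori of Jaco-Shalen and Johannson, a good deal is known. Scharlemann and Schultens [SS], building on work of Kobayashi, showed that a manifold of genus $g$ has at most $g-1$ pieces that are not Seifert fibered, and they bounded the complexity of the Seifert pieces. Linear bounds on the genera of the pieces of more general decompositions appear in [Sc].

Less is known for covers. Reid [Re] found hyperbolic manifolds whose genus drops in a finite cover, and Shalen [Sh] conjectured that for closed orientable hyperbolic manifolds it never drops by more than one. The closest earlier result is due to Rieck and Rubinstein [RR]: if a possibly branched double cover of $M$ has a *strongly irreducible* splitting of genus $g$, then $M$ has genus at most $4g-3$. Their proof, like that of [SS], uses strong irreducibility to put two surfaces into good position.

We show here that in both problems one can do without any positioning. For non-Haken $M$ the outcome is the best possible bound. If a double cover of $M$, branched or not, has any splitting of genus $g \geq 1$, then
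$$g(M) \leq g+1.$$
Nothing is assumed about the cover, which may well be Haken. A tower of $n$ double covers gives $g(M) \leq g+n$. (See Corollary 4.4.)

The statement behind this one applies to all manifolds. Let $\omega(M)$ measure the largest surface that must appear when $M$ is swept out, if the sweep is allowed to retreat as well as advance. Then $\omega(M) \leq \omega(M')+1$ for every double cover $M'$ (Theorem 4.3). The same argument shows that $\omega(M)$ agrees, to within one, with the largest value of $\omega$ on a JSJ piece (Theorem 5.1). So the genus of a cover limits the genus of each small piece of the base (Corollary 5.2).

This is less than one would like. We do not prove Shalen's inequality for all finite covers of non-Haken manifolds, and we say nothing about covers of odd degree. Nor do we settle the related question of whether rank equals genus for non-Haken manifolds (see [Li]). The last section shows where the method stops.

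The paper is arranged as follows. Section 2 defines $\omega$ and shows that it recovers the Heegaard genus when there are no essential closed surfaces. This is thin position, in the spirit of [CG], [ST] and [Ba]; the bookkeeping is borrowed from the tangles of graph minor theory [RoSe]. Section 3 shows that a sweep by submanifolds of very high genus is almost as good as one of low genus, provided each submanifold compresses *inward* to something of low genus. Section 4 shows that the image of a sweep under a double cover has this property. Section 5 applies the same ideas to the canonical tori.

## 2. Heegaard splittings and paths of regions

We work in the PL category, and all manifolds are compact and orientable. Throughout, $M$ is a connected 3-manifold whose boundary is empty or consists of tori, and $M_0$ is $M$ with an open collar of $\partial M$ removed. The genus $g(M)$ is the least genus of a splitting of $M$ into two compression bodies, with $\partial M$ divided between them in any way.

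For a surface $F$, let $\chi_-(F)$ be the sum of $\max(0,-\chi)$ over its components. The *complexity* of a 3-manifold $X$ is
$$c(X) = \chi_-(\partial X)/2.$$
Cutting $X$ along a properly embedded disk does not raise $c(X)$. Attaching a 2-handle lowers $c(X)$ by $0$ or $1$.

**Definition 2.1.** *A* region *in $M$ is a compact 3-dimensional submanifold of the interior of $M$, possibly empty or disconnected. A* path *is a finite sequence of regions in which any two consecutive terms either are isotopic or differ by the attachment, to one of them, of a single handle of index $0, 1, 2$ or $3$. The* height *of a path is the largest complexity of its terms. Let $\omega(M)$ be the least height of a path from $\emptyset$ to $M_0$.*

A path may remove handles as well as add them. If $M$ is closed and has a splitting of genus $g \geq 1$, the associated handle decomposition shows that
$$\omega(M) \leq g-1. \tag{1}$$

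**Definition 2.2.** *$M$ is* small *if it is irreducible and every closed orientable incompressible surface of positive genus in $M$ is boundary parallel.*

So a closed manifold is small exactly when it is irreducible and non-Haken.

**Proposition 2.3.** *If $M$ is small, then $g(M) \leq \omega(M)+1$.*

**Proof:** Let $n = \omega(M)+1$ and suppose that $g(M) > n$. Then $M$ is not $S^3$, a solid torus or $torus \times I$, and so $\partial M$ is incompressible. Every closed orientable surface in $M$ separates, since a non-separating one would compress to a non-separating sphere or incompressible surface. We will assign an integer $\epsilon$ to regions in such a way that $\epsilon(\emptyset)=0$, $\epsilon(M_0)=1$, and $\epsilon$ is constant along every path whose boundary components all have genus at most $n$. This contradicts the definition of $n$.

Call a surface *trivial* if it is a sphere or a boundary parallel torus, and call the ball or collar that it cuts off its *thin side*. The thin sides of disjoint trivial surfaces are nested or disjoint, because $M$ is neither $S^3$ nor $torus \times I$. So a disjoint family of trivial surfaces has exactly one complementary component that lies in no thin side. We call it the *bulk*. It is a copy of $M$ with some balls removed.

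It suffices to define $\epsilon$ on the two sides of each connected surface of genus at most $n$, with the two values summing to $1$. Indeed, if $F_1, \dots, F_r$ are disjoint such surfaces and $X_i$ is a side of $F_i$, then any locally constant function $f: M - \cup F_i \to \mathbb{Z}$ can be written uniquely as $m + \sum a_i 1_{X_i}$. Put
$$\epsilon(f) = m + \sum a_i \epsilon(X_i).$$
This is additive in $f$ and independent of the choice of sides. For a submanifold $X$ with frontier $\cup F_i$, put $\epsilon(X) = \epsilon(1_X)$.

If $D$ is a disk that meets the frontier of $X$ exactly in $\partial D$, let $X_D$ be the result of removing a neighborhood of $D$ from $X$ or adding it to $X$, according to the side on which $D$ lies. We will make $\epsilon$ isotopy invariant and zero on thin sides, and arrange that
$$\epsilon(X_D) = \epsilon(X) \tag{2}$$
whenever $X$ is a side of a connected surface $F$ of genus at most $n$. By additivity, (2) then holds for disconnected frontiers as well, so $\epsilon$ is unchanged by 1- and 2-handles. It is unchanged by 0- and 3-handles because it vanishes on balls, and $\epsilon(M_0)=1$ because it vanishes on collars.

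**Step 1:** *$F$ is trivial.* Give its thin side the value $0$. For a function whose jumps occur only along trivial surfaces, $\epsilon$ is then the value of the function on the bulk. Surgery on $F$ along a disk $D$ yields trivial surfaces. When these are pushed off $F$, the region between them and $F$ is a punctured $S^3$ or a punctured $torus \times I$, so it is not the bulk. This proves (2).

**Step 2:** *$F$ is compressible, of genus $h \leq n$.* We may assume by induction that $\epsilon$ is defined, and satisfies (2), in genus less than $h$. We claim that $\epsilon(X_D)$ is the same for all compressing disks $D$ of $F$.

If $D$ and $E$ are disjoint compressing disks, then by induction
$$\epsilon(X_D) = \epsilon((X_D)_E) = \epsilon(X_E).$$
Any two compressing disks on the same side of $F$ are joined by a sequence of compressing disks, consecutive ones disjoint, by the usual innermost circle and outermost arc surgery. So the claim holds unless $F$ compresses to both sides and every compressing disk on one side meets every one on the other.

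In that case compress $F$ maximally to each side. Let $V \subset X$ and $W \subset \overline{M-X}$ be the traces of these compressions, and let $N = V \cup_F W$. Once its boundary spheres are capped off, $N$ has $F$ as a strongly irreducible splitting surface, with neither side a product. So $\partial N$ is incompressible in $N$, by Casson and Gordon [CG]. It is incompressible outside $N$ by maximality. Hence every component of $\partial N$ is trivial.

If $N$ were the bulk, $F$ would be a Heegaard surface for $M$ of genus at most $n$. So $N$ is not the bulk, and
$$\epsilon(X \cup W) - \epsilon(\overline{X-V}) = \epsilon(N) = 0.$$
By induction the two terms on the left are the values given by compressing disks outside and inside $X$. This proves the claim.

Define $\epsilon(X)$ to be this common value. The values on the two sides of $F$ sum to $1$ by induction, and (2) holds for compressing disks by definition.

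**Step 3:** *$F$ is as in Step 2, but $\partial D$ is inessential.* Choose a compressing disk $E$ for $F$ that is disjoint from $D$. It also compresses the genus $h$ component of the frontier of $X_D$. So by Step 2 and induction,
$$\epsilon(X) = \epsilon(X_E) = \epsilon((X_E)_D) = \epsilon(X_D).$$
□

## 3. Regions and their cores

In this section a manifold has *incompressible boundary* if no essential curve in its boundary bounds a disk in it. In particular, boundary spheres are allowed.

**Definition 3.1.** *A 3-manifold $X$* reduces *to $Y$ if $Y$ is obtained by cutting $X$ along finitely many disjoint properly embedded disks. If in addition $Y$ has incompressible boundary, then $Y$ is a* core *of $X$.*

Cores exist, since a surface can be compressed only finitely often. A reduction of a reduction is a reduction, since the boundaries of the later disks can be moved off the scars left by the earlier ones. Our regions will often be reducible, so their cores need not be unique up to isotopy. The following is enough.

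**Lemma 3.2.** *Any two cores of $X$ have the same complexity. If $X$ is a region in $M$, they are joined by a path all of whose terms have that complexity.*

**Proof:** Call a cut *harmless* if it is made along a sphere, or along a disk whose boundary is inessential. A harmless cut does not change the complexity. By an innermost circle argument, it does not affect whether the boundary is incompressible. It is also realized by a path of constant complexity. For a disk this is the removal of a 1-handle. For a sphere, first remove a small ball that meets the sphere in a disk, then cut along the rest of the sphere.

Call a disjoint system $\mathcal{D}$ of disks and spheres in $X$ *complete* if the manifold $X|\mathcal{D}$ obtained by cutting along it has incompressible boundary. Any further cut of $X|\mathcal{D}$ along a disk or sphere is then harmless. We show that for complete systems $\mathcal{D}$ and $\mathcal{E}$ in general position, $X|\mathcal{D}$ and $X|\mathcal{E}$ are related by harmless cuts and their inverses. The proof is by induction on $|\mathcal{D} \cap \mathcal{E}|$. If the systems are disjoint, pass through $X|(\mathcal{D} \cup \mathcal{E})$.

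Otherwise let $\delta \subset \mathcal{E}$ be a disk cut off by an innermost circle of intersection or, if there are no circles, by an outermost arc. Surger the corresponding $D \in \mathcal{D}$ along $\delta$ and push the result off $D$. This gives two surfaces $D_1, D_2$, each a disk or a sphere. Let $\mathcal{D}'$ be $\mathcal{D}$ with $D$ replaced by $D_1$ and $D_2$.

The cuts of $X|\mathcal{D}$ along $D_1$ and $D_2$ are harmless. So is the cut of $X|\mathcal{D}'$ along $D$, because the region between $D$, $D_1$ and $D_2$ is a punctured $S^3$. These cuts produce the same manifold. Hence $\mathcal{D}'$ is complete, and it meets $\mathcal{E}$ in fewer curves than $\mathcal{D}$ does. □

Let $\gamma(X)$ denote the complexity of a core of $X$. If $X$ reduces to $Y$, then
$$\gamma(X) = \gamma(Y) \leq c(Y).$$

A single 2-handle can change a core a great deal, since it may run over many of the 1-handles that were cut away. Jaco's handle addition lemma keeps this under control.

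**Theorem 3.3.** [Ja] *Suppose $Y$ is a connected 3-manifold with compressible boundary and $\alpha \subset \partial Y$ is a simple closed curve such that $\partial Y - \alpha$ is incompressible in $Y$. Then the manifold obtained by attaching a 2-handle to $Y$ along $\alpha$ has incompressible boundary.*

This is often stated for irreducible $Y$. The general case follows by passing to the prime summand that contains $\alpha$, since a boundary component is compressible if and only if it is compressible in its own summand.

**Proposition 3.4.** *Suppose $X_0, \dots, X_m$ is a path in $M$, of any height, and $\gamma(X_i) \leq k$ for all $i$. Then any core of $X_0$ is joined to any core of $X_m$ by a path of height at most $k+1$.*

**Proof:** By Lemma 3.2 it suffices to join some core of $X$ to some core of $X' = X \cup h$, where $h$ is a handle and $\gamma(X), \gamma(X') \leq k$.

If $h$ is a 1-handle, then $X'$ reduces to $X$ and the two have a common core. If $h$ is a 0- or 3-handle, choose a core $C$ of $X$ by cutting along essential disks only. No boundary sphere of $X$ is disturbed, and $C \cup h$ is a core of $X'$.

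Now let $h$ be a 2-handle attached along $\alpha$. Cut $X$ repeatedly along compressing disks that miss $\alpha$, until none remain, and call the result $Y$. Then $X$ reduces to $Y$ and $X'$ reduces to $Y \cup h$. So there is a path that starts at a core of $X$, adds 1-handles to reach $Y$, adds $h$, and then removes 1-handles to reach a core of $X'$. Its height is $c(Y)$.

If $Y$ has incompressible boundary, it is a core of $X$, and $c(Y) \leq k$. Otherwise $\partial Y$ has compressing disks and all of them meet $\alpha$. Then $\alpha$ is essential and $\partial Y - \alpha$ is incompressible. Theorem 3.3, applied to the component of $Y$ that contains $\alpha$, shows that $Y \cup h$ is a core of $X'$. Hence
$$c(Y) \leq c(Y \cup h)+1 \leq k+1.$$
□

## 4. Paths vs. double covers

By a *double cover* $p: M' \to M$ we mean the quotient map of an orientation preserving involution $\tau$ of $M'$ whose fixed set is empty or is a link in the interior. We choose the collar of $\partial M$ to miss the branch set, and take $M'_0 = p^{-1}(M_0)$. In the next lemma we also allow the trivial cover $M' = M \sqcup M$. A regular neighborhood of a polyhedron $K$ is denoted $N(K)$.

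The image of a region may have much higher complexity than the region itself. The central observation is that all of the excess can be compressed away on the inside.

**Lemma 4.1.** *If $K$ is a compact polyhedron in the interior of $M'$, then*
$$\gamma(N(pK)) \leq c(N(K)).$$

**Proof:** Triangulate $M$ and $M'$ so that $p$ is simplicial and both $K$ and the fixed set are subcomplexes. The second derived subdivision gives a $\tau$-invariant handle decomposition, with one handle for each interior simplex. Two handles meet only if one of their simplices is a face of the other.

Let $\tilde{W}$ be the union of the handles belonging to $K \cap \tau K$, and let $A$ be the union of the handles belonging to the remaining simplices of $K$. Since $K$ and $\tau K$ are subcomplexes, $A \cap \tau A = \emptyset$. So $p$ embeds $A$, and we identify $A$ with its image. Writing $W = p(\tilde{W})$, $U = N(pK)$ and $P = N(K)$, we have the following configuration:

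- $U = W \cup_R A$, where $R = \partial W \cap \partial A$ is a compact surface.
- $\tilde{W} \to W$ is a two-sheeted cover, branched over a proper 1-manifold that misses $R$.
- $P = \tilde{W} \cup A$, with $A$ attached along a chosen lift of $R$ to $\partial \tilde{W}$.

We prove that $\gamma(U) \leq c(P)$ for every such configuration, by induction on $|\partial R|$. From now on $P$ is an abstract manifold; it need not remain inside $M'$.

Let $B = \overline{\partial A - R}$ and $S = \overline{\partial W - R}$. Let $\tilde{S}$ be the preimage of $S$ in $\partial \tilde{W}$, and let $R'$ be the lift of $R$ that was not chosen. Then
$$\partial U = B \cup S, \qquad \partial P = B \cup \tilde{S} \cup R'.$$

**Case 1:** *Some component of $R$ is a disk.* Delete it from $R$. This cuts both $U$ and $P$ along a disk, so $\gamma(U)$ is unchanged and $c(P)$ does not rise.

**Case 2:** *Some component $E$ of $B$ is a disk.* Take a collar $E \times I \subset A$ with $E \times \{0\} = E$ and $\partial E \times I \subset R$, and transfer it from $A$ to $W$. This attaches a 2-handle to $W$ and caps off one boundary circle of $R$ with $E \times \{1\}$. The cover is trivial over $\partial E \times I$, so the cover and the chosen lift of $R$ both extend. The manifold $U$ is unchanged. The manifold $P$ gains a 2-handle, namely the second lift of $E \times I$. So $c(P)$ does not rise.

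**Case 3:** *Some component $E$ of $S$ is a disk containing no branch point.* Take a similar collar $E \times I \subset W$, missing the branch set, and transfer it from $W$ to $A$. Again one boundary circle of $R$ is capped off, and $U$ is unchanged. The manifold $P$ loses the second lift of $E \times I$. This is a ball that meets $\partial P$ in a disk, so $P$ is unchanged up to homeomorphism.

In each of these cases $|\partial R|$ drops, and the result follows by induction.

**Case 4:** *None of the above.* The cover is trivial over $\partial S$, so a disk component of $S$ contains an even number of branch points, hence at least two. It follows that $\tilde{S}$ has no disk component. Neither do $B$ and $R'$. Therefore
$$\chi_-(\partial P) = \chi_-(B) + \chi_-(\tilde{S}) + \chi_-(R').$$
On the other hand,
$$\chi_-(\partial U) \leq \chi_-(B) + \chi_-(S) \leq \chi_-(B) + \chi_-(\tilde{S}).$$
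So $\gamma(U) \leq c(U) \leq c(P)$. □

We also need to know that a path can be run slowly enough for its image to be a path.

**Lemma 4.2.** *Suppose there is a path of height $k$ from $\emptyset$ to $M'_0$. Then there are polyhedra $\emptyset = K_0, K_1, \dots, K_m = M'_0$ such that $c(N(K_i)) \leq k$ for all $i$, and the regions $N(pK_i)$ form a path in $M$.*

**Proof:** An isotopy of a region can be replaced by finitely many steps, each of which adds or removes a collar of its boundary. A region with a collar added collapses to the original one. A region $X$ with a $j$-handle attached collapses to $X \cup e$, where $e$ is the core $j$-cell of the handle.

Choose a triangulation $\mathcal{T}_1$ of $M'$, lifted from $M$, in which all these polyhedra are subcomplexes. Take it fine enough that each $e$ has a $j$-simplex in its interior. When that open simplex is removed, $X \cup e$ collapses to $X$. So we have a sequence of polyhedra in which neighbors differ by a collapse or by one open simplex of $\mathcal{T}_1$. Each has a regular neighborhood homeomorphic to a term of the given path.

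Each of these collapses is simplicial in some subdivision (see [RoSa]), and in dimension three a simplicial collapse remains simplicial in every further subdivision [Ch]. So there is a subdivision $\mathcal{T}_2$ of $\mathcal{T}_1$, again lifted from $M$, in which all of them are simplicial. Insert the intermediate stages of the collapses to obtain the sequence $K_i$.

Let $K \subset K'$ be neighbors in this sequence. If they differ by one open simplex of $\mathcal{T}_1$, their images differ by at most one open simplex. Otherwise they differ by a simplex $\rho$ of $\mathcal{T}_2$ together with a free face $\sigma$. There are then three possibilities:

- $p\rho \subset pK$, and $pK' = pK$.
- $p\sigma \subset pK$ but $p\rho \not\subset pK$, and the images differ by one open simplex.
- $p\sigma \not\subset pK$, and $pK'$ collapses to $pK$.

In every case $N(pK')$ is obtained from $N(pK)$ by an isotopy and at most one handle. □

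**Theorem 4.3.** *If $M' \to M$ is a connected double cover, branched or not, then*
$$\omega(M) \leq \omega(M')+1.$$

**Proof:** Apply Lemma 4.2 with $k = \omega(M')$. The regions $N(pK_i)$ form a path from $\emptyset$ to $M_0$, and by Lemma 4.1 each of them has $\gamma \leq k$. Proposition 3.4 gives a path of height at most $k+1$ from $\emptyset$ to a core of $M_0$. Since $c(M_0) = 0$, that core is joined to $M_0$ by a path of height $0$. □

**Corollary 4.4.** *Suppose $M$ is closed, irreducible and non-Haken, and $M' \to M$ is a composition of $n$ connected double covers, each branched or not. If $M'$ has a Heegaard splitting of genus $g \geq 1$, then*
$$g(M) \leq g+n.$$
*In particular this holds for every regular cover of degree $2^n$.*

**Proof:** By Proposition 2.3, Theorem 4.3 and inequality (1),
$$g(M) \leq \omega(M)+1 \leq \omega(M')+n+1 \leq g+n.$$
For the last statement, a group of order $2^n$ has a chain of subgroups, each of index two in the next. □

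The bound for a double cover cannot be lowered. The quotient of $S^3$ by the quaternion group is non-Haken and has genus two, and it is double covered by a lens space.

## 5. Paths vs. canonical tori

Now let $M$ be closed and irreducible, and suppose its collection $\Theta$ of canonical tori is non-empty. A *piece* is a component of $M$ cut along $\Theta$. For the trivial double cover, Lemma 4.1 says that any two polyhedra $K, L \subset M$ satisfy
$$\gamma(N(K \cup L)) \leq c(N(K)) + c(N(L)). \tag{3}$$
We will use this with $L = \Theta$, where the last term is zero.

**Theorem 5.1.** *Let $\omega_\Theta$ be the largest of the numbers $1$ and $\omega(X)$, where $X$ runs over the non-Seifert pieces of $M$. Then every piece $X$ has $\omega(X) \leq \omega_\Theta$, and*
$$\omega(M) \leq \omega_\Theta \leq \omega(M)+1.$$

**Proof:** The base orbifold of a Seifert piece has boundary, so it is built from disks, each with at most one cone point, by attaching bands. The piece itself is then built from solid tori by attaching thickened annuli. Each thickened annulus is a 1-handle followed by a 2-handle, and once both are attached the boundary again consists of tori. So a Seifert piece has $\omega \leq 1$. This proves the first statement.

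To bound $\omega(M)$, run a path of least height in each piece in turn. The pieces already finished have torus boundary and add nothing to the complexity. Then fill in the copies of $torus \times I$ between the pieces, one at a time, each with a vertical 1-handle, two 2-handles and a 3-handle. This last stage has height $1$. Hence $\omega(M) \leq \omega_\Theta$.

For the other inequality let $k = \omega(M)$. Convert a path of height $k$ into polyhedra $K_i$ as in the proof of Lemma 4.2, using triangulations in which $\Theta$ is a subcomplex. Let $Z_i$ be a derived neighborhood of $K_i \cup \Theta$. By (3), $\gamma(Z_i) \leq k$. As in Lemma 4.2, consecutive polyhedra $K_i \cup \Theta$ are equal, or differ by one open simplex or one elementary collapse, and the open simplices involved lie off $\Theta$.

Fix a piece $X$. Cut $Z_i$ along $\Theta$, keep the part that lies in $X$, and push it slightly into the interior of $X$. Call the result $Z_i^X$. These regions form a path in $X$. It begins with a union of copies of $torus \times I$, one parallel to each component of $\partial X$, and ends with $X_0$.

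Since $\Theta$ is incompressible and lies in the interior of $Z_i$, any compressing disk for $\partial Z_i$ in $Z_i$ can be surgered off $\Theta$. Repeating this, we find a core $C$ of $Z_i$ that is obtained by cutting along disks disjoint from $\Theta$. Then $Z_i^X$ reduces to the part of $C$ that lies in $X$. The boundary of that part consists of tori and components of $\partial C$. So
$$\gamma(Z_i^X) \leq c(C) \leq k.$$

Both ends of the path $Z_i^X$ have incompressible boundary, so by Proposition 3.4 they are joined by a path of height at most $k+1$. The initial copies of $torus \times I$ can be built from $\emptyset$, one at a time, by a path of height $1$. Hence $\omega(X) \leq k+1$. □

**Corollary 5.2.** *Suppose $M' \to M$ is a composition of $n \geq 0$ connected double covers, each branched or not, and $M'$ has a Heegaard splitting of genus $g \geq 1$. Then every piece $X$ of $M$ has $\omega(X) \leq g+n$. If $X$ is small, then*
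$$g(X) \leq g+n+1.$$

**Proof:** By Theorems 5.1 and 4.3 and inequality (1),
$$\omega(X) \leq \omega(M)+1 \leq \omega(M')+n+1 \leq g+n.$$
Now apply Proposition 2.3 to $X$. □

## 6. Limits of the argument

Smallness is needed to pass from $\omega$ back to the genus. By Theorem 5.1, a manifold all of whose pieces are Seifert has $\omega \leq 1$, while by [SS] its genus grows at least linearly with the number of pieces. So the two invariants record different things about the JSJ decomposition: $\omega$ sees only the most complicated piece, and the genus also counts the pieces.

The restriction to two sheets enters through Lemma 4.1, and that lemma is false for three. Any connected 3-manifold $U$ with non-empty boundary is the union of its 0-handles, its 1-handles and its 2-handles. Each of these three sets is a disjoint union of balls and so has complexity zero, yet $\gamma(U)$ can be arbitrarily large. An extension of Theorem 4.3 to covers of odd degree would therefore have to make a careful choice of the path upstairs, which the argument here never does.

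## References

[Ba] D. Bachman, *Connected sums of unstabilized Heegaard splittings are unstabilized*, Geom. Topol. 12 (2008), 2327–2378.

[CG] A. Casson and C. McA. Gordon, *Reducing Heegaard splittings*, Topology Appl. 27 (1987), 275–283.

[Ch] D. R. J. Chillingworth, *Collapsing three-dimensional convex polyhedra*, Proc. Cambridge Philos. Soc. 63 (1967), 353–357; correction, 88 (1980), 307–310.

[Ja] W. Jaco, *Adding a 2-handle to a 3-manifold: an application to property R*, Proc. Amer. Math. Soc. 92 (1984), 288–292.

[Li] T. Li, *Rank and genus of 3-manifolds*, J. Amer. Math. Soc. 26 (2013), 777–829.

[Re] A. W. Reid, *Some remarks on 2-generator hyperbolic 3-manifolds*, in Discrete Groups and Geometry, London Math. Soc. Lecture Note Ser. 173 (1992), 209–219.

[RR] Y. Rieck and J. H. Rubinstein, *Invariant Heegaard surfaces in manifolds with involutions and the Heegaard genus of double covers*, Comm. Anal. Geom. 17 (2009), 851–901.

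[RoSa] C. P. Rourke and B. J. Sanderson, *Introduction to Piecewise-Linear Topology*, Springer, 1972.

[RoSe] N. Robertson and P. D. Seymour, *Graph minors. X. Obstructions to tree-decomposition*, J. Combin. Theory Ser. B 52 (1991), 153–190.

[SS] M. Scharlemann and J. Schultens, *Comparing Heegaard and JSJ structures of orientable 3-manifolds*, Trans. Amer. Math. Soc. 353 (2001), 557–584.

[ST] M. Scharlemann and A. Thompson, *Thin position for 3-manifolds*, Contemp. Math. 164 (1994), 231–238.

[Sc] J. Schultens, *Heegaard genus formula for Haken manifolds*, Geom. Dedicata 119 (2006), 49–68.

[Sh] P. B. Shalen, *Hyperbolic volume, Heegaard genus and ranks of groups*, Geom. Topol. Monogr. 12 (2007), 335–349.
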